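\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{A Simple Algorithm for Feedback Vertex Set\\ in Bipartite Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{bipartite tournament} is an orientation of a complete bipartite graph. Given one with $n$ vertices and an integer $k$, the \textsc{Feedback Vertex Set} problem asks whether some set of at most $k$ vertices meets all directed cycles. Kumar and Lokshtanov [FSTTCS 2016] solved this problem in time $O(1.6181^k+n^{O(1)})$. We give a short proof of their theorem that uses no external result. The algorithm is deterministic. It tries polynomially many ways to cut the input into a constant number of blocks, applies one branching rule, and finishes with a dynamic program along a greedy order of the blocks. It works unchanged on all multipartite tournaments. As in the original paper, monotone local search then gives an exact algorithm with running time $O(1.3820^n)$.
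\end{abstract}

\section{Introduction}

A set of vertices that meets every directed cycle of a digraph is called a \emph{feedback vertex set}. Deciding whether there is one of size at most $k$ is among Karp's NP-complete problems~\cite{Karp72}, and Chen et al.~\cite{Chen08} proved it fixed parameter tractable.

A \emph{multipartite tournament} is an orientation of a complete multipartite graph. It is a \emph{bipartite tournament} if there are two partite sets, and a \emph{tournament} if every partite set is a single vertex. On bipartite tournaments \textsc{Feedback Vertex Set} is still NP-complete~\cite{Cai02}, and it has a polynomial time $2$-approximation~\cite{Zuylen11}.

Branching on cycles of length four solves the bipartite case in time $4^kn^{O(1)}$. The base was lowered to $3.12$ by Tru{\ss}~\cite{Truss05}, to $3$ by Sasatte~\cite{Sasatte08}, and to $2$ by Hsiao~\cite{Hsiao11}. Kumar and Lokshtanov reached $O(1.6181^k+n^{O(1)})$, first for tournaments~\cite{KLt} and then, by a considerably longer argument, for bipartite tournaments~\cite{KLb}. The problem is also a special case of $4$-\textsc{Hitting Set}, for which a recent preprint of Kundu et al.~\cite{Kundu26} derives fast algorithms from a quantitative assumption on $d$-SAT; see also Tsur~\cite{Tsur26}. Our aim is an elementary proof, and we claim no record for the running time.

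Our main result (Theorem~\ref{thm:main}) is a short, self-contained proof of the bound $O(1.6181^k+n^{O(1)})$. The proof never uses the number of partite sets. It therefore gives the parameterized bounds of \cite{KLt} and \cite{KLb} at once, and it covers multipartite tournaments, which \cite{KLb} suggests as a possible further application of its method.

\smallskip
\noindent
{\bf Methods.}
We keep the outline of Kumar and Lokshtanov~\cite{KLt,KLb}. Split the vertices into a sequence of blocks so that the unknown solution $H$ covers the arcs that point backwards. Branch as for \textsc{Vertex Cover} until these arcs form a matching, say of size $s$. Then solve what remains in time roughly $2^{2s/3}$. The first and last steps carry nearly all the work in~\cite{KLb}, and we replace both.

For the first step, \cite{KLb} kernelizes the input, samples a dense set of undeletable vertices using limited independence, and classifies all other vertices against the sample. Four subexponential reductions then repair the resulting blocks. We choose blocks that need no repair. The key observation is that, once $H$ and a topological sort of $T-H$ are fixed, all ends of the final matching lie in a set of at most $3k$ vertices \emph{that does not depend on the blocks}. This set consists of $H$ together with the first out-neighbor and the last in-neighbor of each vertex of $H$. It suffices to spread these vertices evenly over a constant number of blocks, however large the blocks are. A discrete intermediate value argument does this with cuts from a fixed family of size $O(n^5)$.

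For the last step, \cite{KLb} imports from \cite{KLt} a divide and conquer algorithm based on a balanced edge partition theorem. We instead process the blocks one at a time. A one-line count shows that in the greedy order not much more than $2s/3$ matching arcs are ever pending.

Several ingredients are known. Cutting at the in-neighborhood of a vertex outside the solution is used in \cite{KLt} and in the approximation algorithms of Lokshtanov et al.~\cite{LMM21} and of Modak and Saurabh~\cite{MS26}; we borrow the word \emph{pivot} from the last two. In the bipartite case the runs in the proof of Lemma~\ref{lem:walk} form Hsiao's canonical sequence~\cite{Hsiao11}. The recurrence in Lemma~\ref{lem:label} is standard variable elimination~\cite{BB72}, and following a branching phase by dynamic programming is a familiar technique~\cite{FGSS09}.

\smallskip
\noindent
{\bf Organization of the paper.}
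Section~\ref{sec:pre} contains notation and the folklore branching algorithm. Section~\ref{sec:blocks} constructs the blocks. Section~\ref{sec:algo} solves the problem when the blocks are given and deduces the two theorems.

\section{Preliminaries}\label{sec:pre}

\noindent
{\bf Graph Notation.}
Throughout, $T$ is a multipartite tournament on the vertex set $V=[n]=\{1,\dots,n\}$, and $[0]=\emptyset$. Its induced subgraphs are again multipartite tournaments. We assume $1\le k<n$, as the other cases are trivial. An arc from $u$ to $v$ is written $uv$, and $N^-(v)$ is the set of in-neighbors of $v$. Two vertices are \emph{adjacent} if an arc joins them in either direction. Cycles are always directed. A \emph{matching} is a set of arcs no two of which share an end. A \emph{topological sort} of an acyclic digraph is an ordering of its vertices in which every arc points forward. A \emph{prefix} of an ordering is the set of its first $j$ elements, for some $j\ge0$.

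Let $\varphi=(1+\sqrt5)/2=1.618033\ldots$, so that $\varphi^{r}=\varphi^{r-1}+\varphi^{r-2}$ and $2^{2/3}<\varphi$.

\smallskip
\noindent
{\bf Preliminary Results.}
Inside a single block, the naive algorithm will be fast enough.

\begin{lemma}[folklore]\label{lem:naive}
Given a multipartite tournament on at most $n$ vertices, a vertex set $X$ and an integer $q\ge0$, one can in time $4^qn^{O(1)}$ either compute the minimum size of a feedback vertex set containing $X$, or report that it exceeds $q$.
\end{lemma}
\begin{proof}
A shortest cycle $v_1v_2\dots v_\ell$ has no chord, since a chord in either direction gives a shorter cycle. If $\ell\ge5$, then $v_3$ and $v_4$ are both non-adjacent to $v_1$. They then lie in the same partite set, although $v_3v_4$ is an arc. Hence $\ell\le4$. Now delete $X$ and branch on which vertex of a shortest cycle to delete, allowing at most $q$ deletions in total.
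\end{proof}

\section{Block Sequences}\label{sec:blocks}

Fix an integer $q$ with $1\le q\le k$, and put $t=\lceil 3k/q\rceil$. In the end $q$ will be a small fraction of $k$, so that $t$ is bounded by a constant.

\begin{definition}[block sequence, back arc]
A \emph{block sequence} is a sequence $(V_1,\dots,V_t)$ of pairwise disjoint, possibly empty sets with union $V$. The sets $V_i$ are its \emph{blocks}. An arc $uv$ is a \emph{back arc} if $u$ lies in a later block than $v$.
\end{definition}

\begin{definition}[fit]\label{def:fit}
A block sequence \emph{fits} a feedback vertex set $H$ of $T$ if
\begin{itemize}
\item[(a)] every back arc has an end in $H$;
\item[(b)] every block contains at most $q$ vertices of $H$;
\item[(c)] whenever $P\subseteq H$ and the back arcs of $T-P$ form a matching, every block contains at most $q$ ends of these arcs.
\end{itemize}
\end{definition}

We have to find a block sequence that fits $H$ without knowing $H$. We build it from the following sets, which depend on $T$ alone.

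\begin{definition}[pivot set, cut]
The \emph{pivot sets} are $\emptyset$, $V$, and the sets $N^-(u)\cup N^-(v)$ for $u,v\in V$. A \emph{cut} is a set of the form $(L'\cap[j])\cup(L\setminus[j])$, where $L,L'$ are pivot sets and $0\le j\le n$.
\end{definition}

There are $O(n^5)$ cuts. They are enough to sweep through $T-H$ one vertex at a time.

\begin{lemma}\label{lem:walk}
Let $H\ne V$ be a feedback vertex set of $T$. There are a topological sort $\pi$ of $T-H$ and a list of cuts, starting with $\emptyset$ and ending with $V$, such that consecutive cuts differ in at most one vertex and $C\setminus H$ is a prefix of $\pi$ for every cut $C$ in the list.
\end{lemma}
\begin{proof}
Split any topological sort of $T-H$ into maximal runs $W_1,\dots,W_m$ of consecutive vertices from the same partite set. Every arc of $T-H$ goes from a run to a strictly later run. So if we rearrange each run in increasing order, the result $\pi$ is still a topological sort.

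Pick $w_i\in W_i$ for each $i$. Consider the pivot sets $L_0=\emptyset$, $L_m=V$, and $L_i=N^-(w_i)\cup N^-(w_{i+1})$ for $0<i<m$. We claim that
\[
L_i\setminus H=W_1\cup\dots\cup W_i\qquad(0\le i\le m).
\]
This is clear for $i=0$ and $i=m$. Otherwise $w_i$ and $w_{i+1}$ lie in different partite sets, so every vertex $x\in W_p$ is joined by an arc to at least one of them. If $p\le i$, every such arc leaves $x$, so $x\in L_i$. If $p>i$, every such arc enters $x$, so $x\notin L_i$. This proves the claim.

For $i=1,\dots,m$ in turn, pass from $L_{i-1}$ to $L_i$ through the cuts
\[
(L_i\cap[j])\cup(L_{i-1}\setminus[j]),\qquad j=0,1,\dots,n.
\]
The step from $j-1$ to $j$ can affect only the vertex $j$. By the claim, the part of this cut outside $H$ is $W_1\cup\dots\cup W_{i-1}\cup(W_i\cap[j])$, which is a prefix of $\pi$.
\end{proof}

The cuts in the list need not be nested, since a vertex of $H$ may enter and leave many times. The next proof does not require them to be.

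\begin{lemma}\label{lem:family}
In time $n^{O(t)}$ one can compute a family of block sequences such that every feedback vertex set of size at most $k$ is fitted by one of them.
\end{lemma}
\begin{proof}
For every tuple $(C_1,\dots,C_t)$ of cuts with $C_t=V$, output the block sequence given by
\[
V_i=C_i\setminus(C_1\cup\dots\cup C_{i-1}).
\]
This takes time $n^{O(t)}$. Let $H$ be a feedback vertex set of size at most $k$, and take $\pi$ and the list of cuts from Lemma~\ref{lem:walk}. We exhibit a tuple whose block sequence fits $H$.

For each $h\in H$, \emph{mark} $h$, the first out-neighbor of $h$ in $\pi$, and the last in-neighbor of $h$ in $\pi$, whenever these exist. At most $3k$ vertices are marked. Choose $C_1,\dots,C_{t-1}$ in turn as follows. Let $R$ be the set of marked vertices outside $C_1\cup\dots\cup C_{i-1}$. As $C$ runs through the list, $|C\cap R|$ goes from $0$ to $|R|$ and changes by at most one in each step. So we can take $C_i$ from the list with $|C_i\cap R|=\min(q,|R|)$. Since $tq\ge3k$, at most $q$ marked vertices are left for $V_t$. Thus every block contains at most $q$ marked vertices, which gives~(b).

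Each set $(V_1\cup\dots\cup V_i)\setminus H=(C_1\cup\dots\cup C_i)\setminus H$ is a union of prefixes of $\pi$, and hence is a prefix. Therefore
\begin{equation}\label{eq:mono}
\text{the block index never decreases along }\pi.
\end{equation}
In particular $T-H$ has no back arc, which gives~(a).

For (c), let $P\subseteq H$ and suppose that the back arcs of $T-P$ form a matching. It suffices to show that both ends of each such arc $uv$ are marked. Ends in $H$ are marked. Suppose $v\notin H$. Then $u\in H$ by~(a). Let $v'$ be the first out-neighbor of $u$ in $\pi$. By~\eqref{eq:mono} the block of $v'$ is no later than that of $v$, and $v'\notin P$, so $uv'$ is also a back arc of $T-P$. As these arcs form a matching, $v=v'$, and so $v$ is marked. Symmetrically, if $u\notin H$, then $v\in H$ and $u$ is the last in-neighbor of $v$ in $\pi$, so $u$ is marked.
\end{proof}

\section{Feedback Vertex Set with a Given Block Sequence}\label{sec:algo}

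Once the back arcs form a matching, the blocks interact only through the choice of which end of each back arc to delete. Viewing blocks as nodes and back arcs as edges leads to the following problem.

\medskip
\noindent
\fbox{\parbox{\dimexpr\textwidth-2\fboxsep-2\fboxrule\relax}{
\textsc{Edge Labeling}\\
\textbf{Input:} A loopless multigraph with node set $[t]$, $s$ edges and maximum degree at most $q$. Each edge has two possible labels. Each node $i$ has a table $f_i$ that gives a cost in $\{0,\dots,q,\infty\}$ to every labeling of the edges at $i$.\\
\textbf{Task:} Compute the minimum of $f_1+\dots+f_t$ over all labelings of the edges.
}}
\medskip

\begin{lemma}\label{lem:label}
\textsc{Edge Labeling} can be solved in time $2^{2s/3+2q}(s+t+q)^{O(1)}$.
\end{lemma}
\begin{proof}
For $I\subseteq[t]$, let $\partial I$ be the set of edges with exactly one end in $I$. Grow $I$ from $\emptyset$ to $[t]$, always adding a node that makes the new value of $|\partial I|$ smallest. We claim that $|\partial I|\le 2s/3+q$ throughout. One step increases $|\partial I|$ by at most $q$, so it is enough to show that the step decreases $|\partial I|$ when $|\partial I|>2s/3$. Let $e\le s-|\partial I|$ be the number of edges with both ends outside $I$. Adding a node $j$ puts its edges to the other outside nodes into $\partial I$, and removes its edges to $I$. Hence
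\[
\sum_{j\notin I}\bigl(|\partial(I\cup\{j\})|-|\partial I|\bigr)=2e-|\partial I|\le 2s-3|\partial I|<0.
\]
Some term is negative, and the claim follows.

As $I$ grows we maintain a table $g_I$. For a labeling $y$ of $\partial I$, the entry $g_I(y)$ is the minimum of $\sum_{i\in I}f_i$ over all extensions of $y$ to the edges with both ends in $I$. Thus $g_\emptyset=0$, and the single entry of $g_{[t]}$ is the answer. When $j$ is added,
\[
g_{I\cup\{j\}}(y)=\min_z\bigl(g_I(y,z)+f_j(y,z)\bigr),
\]
where $z$ ranges over the labelings of the edges between $j$ and $I$, and each table reads only the labels on which it depends. Together $y$ and $z$ label the set $\partial I\cup\partial\{j\}$, which has at most $2s/3+2q$ edges. This gives the running time.
\end{proof}

\begin{lemma}\label{lem:solve}
There is an algorithm that, given $T$, $k$, $q$ and a block sequence, runs in time $\varphi^k8^qn^{O(1)}$ and behaves as follows.
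\begin{itemize}
\item[(i)] If it accepts, then $T$ has a feedback vertex set of size at most $k$.
\item[(ii)] If the block sequence fits a feedback vertex set of size at most $k$, then it accepts.
\end{itemize}
\end{lemma}
\begin{proof}
The algorithm is recursive. Its argument is the set $P$ of vertices deleted so far, initially empty. Let $r=k-|P|$, and let $F$ be the set of back arcs of $T-P$.
\begin{enumerate}
\item If $r<0$, reject.
\item If two arcs of $F$ share an end $v$, let $u\ne u'$ be their other ends. Recurse on $P\cup\{v\}$ and on $P\cup\{u,u'\}$. Accept if either call accepts, and reject if neither does.
\item Otherwise $F$ is a matching. If $|F|>r$, or if some block contains more than $q$ ends of arcs of $F$, reject.
\item Form an instance of \textsc{Edge Labeling} with a node for each block and, for each arc of $F$, an edge joining the blocks of its ends. The label of the edge \emph{selects} one of the two ends of the arc. The cost $f_i$ is the minimum size of a feedback vertex set of $T[V_i\setminus P]$ that contains the selected vertices of $V_i$, or $\infty$ if this size exceeds $q$. Accept if and only if the optimum is at most $r$.
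\end{enumerate}

\emph{Correctness.} Suppose that Step~4 accepts. Take a labeling of cost at most $r$, and let $S$ be the union of $P$ and of sets attaining the costs $f_1,\dots,f_t$. Then $|S|\le k$. The digraph $T-S$ has no back arc, so any cycle of it lies inside one block. But $S$ meets all cycles inside a block. This proves~(i).

Now suppose that the block sequence fits $H$, where $|H|\le k$. Consider a call with $P\subseteq H$. It passes Step~1. If it branches, then by~(a) either $v\in H$ or $u,u'\in H$, so one of the two new calls again has $P\subseteq H$. Hence some call with $P\subseteq H$ reaches Step~3. There $|F|\le|H\setminus P|\le r$ by~(a), and each block contains at most $q$ ends of arcs of $F$ by~(c). So the call reaches Step~4. On each arc of $F$ select an end in $H$. The set $(H\setminus P)\cap V_i$ is a feedback vertex set of $T[V_i\setminus P]$, contains the selected vertices of $V_i$, and has size at most $q$ by~(b). This labeling therefore costs at most $|H\setminus P|\le r$, which proves~(ii).

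\emph{Running time.} In Step~4 each of the $t\le3n$ tables has at most $2^q$ entries, so Lemma~\ref{lem:naive} fills them in time $8^qn^{O(1)}$. Since $|F|\le r$ and $2^{2/3}<\varphi$, Lemma~\ref{lem:label} finds the optimum in time $\varphi^r4^qn^{O(1)}$. Give each call the weight $\varphi^r$. As $r\ge-2$ in every call, a leaf of the recursion takes time at most $8^qn^{O(1)}$ times its weight. The weight of a branching call is the sum of the weights of its two children, so the leaves have total weight $\varphi^k$. The branching calls are fewer than the leaves and take polynomial time each.
\end{proof}

\begin{theorem}\label{thm:main}
\textsc{Feedback Vertex Set} in multipartite tournaments, and in particular in bipartite tournaments, can be solved deterministically in time $O(1.6181^k+n^{O(1)})$.
\end{theorem}
\begin{proof}
Run the algorithm of Lemma~\ref{lem:solve} on every block sequence from Lemma~\ref{lem:family}, and answer \textsc{yes} if and only if some run accepts. By the two lemmas the answer is correct, and the running time is
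\begin{equation}\label{eq:time}
\varphi^k\cdot8^q\cdot n^{O(\lceil 3k/q\rceil)}.
\end{equation}
Take $q=\lceil k/10^5\rceil$. Then \eqref{eq:time} is $O(c^kn^d)$, where $c=\varphi\cdot8^{1/10^5}<1.61807$ and $d$ is an absolute constant. Define $\delta>0$ by $c^{1+\delta}=1.6181$. If $n^d\le c^{\delta k}$, then $c^kn^d\le1.6181^k$. Otherwise $c^k<n^{d/\delta}$, and $c^kn^d<n^{d+d/\delta}$.
\end{proof}

\begin{remark}
Like the theorem of~\cite{KLb}, Theorem~\ref{thm:main} concerns time only; the tables $g_I$ take exponential space. The degree of the polynomial above is very large, but only because we did not kernelize. For bipartite tournaments one may, as in~\cite{KLb}, first reduce in polynomial time to an equivalent instance with $O(k^3)$ vertices and parameter at most $k$~\cite{Dom10}. With $q=\lceil\sqrt k\,\rceil$ in~\eqref{eq:time}, the remaining time is then $\varphi^k2^{O(\sqrt k\log k)}$. The corresponding subexponential factor in~\cite{KLb} is $2^{O(k/\log k)}$.
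\end{remark}

The exact algorithm follows by the same general reduction as in~\cite{KLb}.

\begin{proposition}[Fomin, Gaspers, Lokshtanov and Saurabh~\cite{FGLS19}]\label{prop:mls}
Suppose that each instance of a problem, of length $N$, defines a universe $U$ of $n$ elements and a family $\mathcal F$ of subsets of $U$, where $U$ can be computed and membership in $\mathcal F$ can be tested in polynomial time. Let $c>1$. Suppose that, given also $X\subseteq U$ and an integer $\ell\ge0$, a deterministic algorithm decides in time $c^\ell N^{O(1)}$ whether $X$ can be extended to a member of $\mathcal F$ by adding at most $\ell$ elements. Then one can decide deterministically in time $(2-1/c)^{n+o(n)}N^{O(1)}$ whether $\mathcal F\neq\emptyset$.
\end{proposition}

\begin{theorem}
\textsc{Feedback Vertex Set} in multipartite tournaments, and in particular in bipartite tournaments, can be solved deterministically in time $O(1.3820^n)$.
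\end{theorem}
\begin{proof}
Let $U=V$, and let $\mathcal F$ consist of the feedback vertex sets of size at most $k$. A set $X$ extends to a member of $\mathcal F$ by at most $\ell$ vertices exactly when $T-X$ has a feedback vertex set of size at most $\min(\ell,k-|X|)$. By Theorem~\ref{thm:main}, Proposition~\ref{prop:mls} applies with $c=1.6181$, and $2-1/c<1.3820$.
\end{proof}

\end{document}
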